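# Two-dimensional Burgers Cellular Automaton with Vorticity

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, the two-dimensional Burgers cellular automaton (CA) of Nishinari, Matsukidaira and Takahashi is studied without their condition of zero vorticity. Using a Cole–Hopf transformation valid for all states, we find necessary and sufficient conditions for a function to be a fundamental diagram of the CA. Zero vorticity gives one piecewise linear diagram, whereas vortices give every concave diagram that obeys a few explicit bounds. We also solve the initial value problem on large scales. In particular, on a suitable stationary field of vortices, even the binary CA converges to the rotationally invariant inviscid Burgers equation.

## 1 Introduction

A cellular automaton (CA) that conserves particles is described on large scales by its fundamental diagram, the relation between density and flow. The ultradiscrete method [2] produces CA for which this relation can be computed. The basic example is the Burgers CA [3],

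$$U_i^{t+1}=U_i^t+\min(U_{i-1}^t,L-U_i^t)-\min(U_i^t,L-U_{i+1}^t),$$

whose one-dimensional relatives are still being studied [4, 5].

Nishinari, Matsukidaira and Takahashi [1] constructed a two-dimensional Burgers CA (2DBCA), in which two kinds of particles move by a pairing rule. They observed that each unit square carries a conserved quantity, which we call the vorticity. When it vanishes everywhere, they linearized the CA and found $N$-shock solutions. In that case the fundamental diagram is a pyramid, possibly truncated. The large-scale equation then has only the symmetry of the square and is not the Burgers equation.

In this paper, we allow arbitrary vorticity and determine all fundamental diagrams of 2DBCA. First, we extend the Cole–Hopf transformation to all states. Then we prove the classification (Theorem 1), which is our main result. Finally, we obtain shock waves and the large-scale limit (Theorem 2), and recover the isotropic inviscid Burgers equation from the unmodified rule of [1].

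The linearization is an instance of the max-plus linearity of timed event graphs [6]. For $L=1$ the rule is the edge reversal dynamics of Barbosa and Gafni [7], and eigenvalue methods have been used for the diagrams of road networks [8]. Our problem is the inverse one: which diagrams can occur? For the homogenization of Hamilton–Jacobi equations [9], such questions are studied in [10, 11]. The closest result is that of Häggström and Meester [12], who characterized the limit shapes of stationary first passage percolation. We borrow their idea of a hierarchy of sparse channels, and channels of this kind go back to Hedlund [13]. In [12] one convex set is prescribed and real passage times are chosen freely. Here all level sets of a function must come from a single field, and that field must be integer valued. Integrality forces an extra bound $L/2-1/4$ on the flow, and we show that it forces nothing else.

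## 2 Burgers equation with vorticity and its ultradiscretization

We start from

$$\mathbf u_t=\nabla(\nabla\cdot\mathbf u+\mathbf u\cdot\mathbf u).\tag{1}$$

This equation conserves the curl of $\mathbf u$. For zero curl it is the vector Burgers equation $\mathbf u_t=\nabla^2\mathbf u+2(\mathbf u\cdot\nabla)\mathbf u$ used in [1]. For any static field $\mathbf A$, it is solved by $\mathbf u=\mathbf A+\nabla f/f$ with $f_t=(\nabla+\mathbf A)^2f$.

We use the following notation on $\mathbb Z^2$. For vectors, $|\cdot|$ is the $\ell^1$ norm and $\|\cdot\|$ is the maximum norm. A *form* is a real function on oriented edges with $A(y,x)=-A(x,y)$. Inequalities for forms hold edge by edge. We put $df(x,y)=f(y)-f(x)$ and identify a vector $p$ with the form $p\cdot(y-x)$. For a path $\gamma$ of $|\gamma|$ steps, $A(\gamma)$ is the sum of $A$ along it. The counterclockwise sum around a unit square is $\operatorname{curl}A$. Two forms with the same curl differ by some $df$.

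A discrete version of the linear equation and the transformation is

$$f^{t+1}(x)=(1-4\delta)f^t(x)+\delta\sum_{|y-x|=1}e^{A(x,y)/\varepsilon}f^t(y),\qquad u_k^t(x)=c\,e^{A(x,x+e_k)/\varepsilon}\,\frac{f^t(x+e_k)}{f^t(x)}.$$

It gives, for $k=1,2$,

$$u_k^{t+1}(x)=u_k^t(x)\frac{w^t(x+e_k)}{w^t(x)},\qquad w^t(x)=\frac{1-4\delta}{c\delta}+\sum_{j=1}^2\left(\frac{u_j^t(x)}{c^2}+\frac1{u_j^t(x-e_j)}\right),$$

in which $A$ no longer appears. As in [1], put $u_1=e^{U/\varepsilon}$, $u_2=e^{V/\varepsilon}$, $c^2=e^{L/\varepsilon}$ and $(1-4\delta)/(c\delta)=e^{-M/\varepsilon}$. The limit $\varepsilon\to+0$ is 2DBCA:

$$\begin{aligned}q^t(x)&=\min\bigl(M,\ U^t(x-e_1),\ L-U^t(x),\ V^t(x-e_2),\ L-V^t(x)\bigr),\\U^{t+1}(x)&=U^t(x)+q^t(x)-q^t(x+e_1),\\V^{t+1}(x)&=V^t(x)+q^t(x)-q^t(x+e_2).\end{aligned}\tag{2}$$

From now on $L$ and $M$ are positive integers. A *state* is a pair $U,V:\mathbb Z^2\to\{0,\dots,L\}$, and (2) maps states to states. Put $\bar\rho=(L/2,L/2)$ and $\mu=L/2-M$. We identify a state with the form

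$$W(x,x+e_1)=U(x)-L/2,\qquad W(x,x+e_2)=V(x)-L/2.$$

Then $|W|\le L/2$, and (2) reads

$$q^t(x)=L/2-\max\Bigl(\mu,\ \max_{|y-x|=1}W^t(x,y)\Bigr),\qquad W^{t+1}=W^t-dq^t.$$

Thus the integer field $\omega=\operatorname{curl}W$, the *vorticity*, is conserved.

Take any form $A$ with curl $\omega$, write $W^0=A+dF^0$, and define

$$F^{t+1}(x)=\max\Bigl(F^t(x)+\mu,\ \max_{|y-x|=1}\bigl(A(x,y)+F^t(y)\bigr)\Bigr).\tag{3}$$

If $W^t=A+dF^t$, then $F^{t+1}-F^t=L/2-q^t$, and so $W^{t+1}=A+dF^{t+1}$. Hence the max-plus linear equation (3) solves 2DBCA for every state. The case $A=0$ is that of [1]. Iteration gives

$$F^t(x)=\max_\gamma\,[A(\gamma)+F^0(y)].\tag{4}$$

Here $\gamma$ is a path of $t$ steps from $x$ with end point $y$. It may pause, and each pause contributes $\mu$. Pauses are allowed only in (4) and in (6) below.

We can also pass from real to integer values. Write $A+\bar\rho=I+df_0$, where $I$ is an integer form with curl $\omega$. Suppose that $|A+dF|\le L/2$, and replace $F$ by $\lfloor F+f_0\rfloor-f_0$. Then $U$ and $V$ become integers and change by less than $1$, so they stay in $[0,L]$. This *rounding* gives a state with vorticity $\omega$ and changes $F$ by less than $1$.

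## 3 Fundamental diagrams of 2DBCA

### 3.1 Classification

A bounded form $A$ has *mean* $p$ if, for each rectangle $R$ and $k=1,2$, the average of $A(x,x+e_k)$ over $nR$ tends to $p_k$ as $n\to\infty$. A state of mean $p$ has *density* $\rho=\bar\rho+p$. By the Arzelà–Ascoli theorem, a bounded form $d\varphi$ has mean zero if and only if $\varphi(x)=o(|x|)$. We call such $\varphi$ *sublinear*.

We say that $\omega$ has the *fundamental diagram* $Q:D\to[0,\infty)$ if $D\ne\emptyset$ is the set of all densities of states with vorticity $\omega$, and every such state of density $\rho$ satisfies

$$\sum_{t'<t}q^{t'}(x)=tQ(\rho)+o(|x|+t)\qquad(|x|+t\to\infty).\tag{5}$$

Put $P(\rho)=\min(\rho_1,L-\rho_1,\rho_2,L-\rho_2)$.

**Theorem 1.** *A function $Q:D\to[0,\infty)$ is the fundamental diagram of some vorticity field if and only if either $D=[0,L]^2$ and $Q=\min(M,P)$, or the following three conditions hold.*

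*(i) $D$ is nonempty, compact and convex, $Q$ is concave, and $Q=0$ on the boundary of $D$ in $\mathbb R^2$.*

*(ii) $|Q(\rho)-Q(\rho')|\le\|\rho-\rho'\|$ on $D$.*

*(iii) $Q\le\min(M,\ P,\ L/2-1/4)$ on $D$.*

*If (i)–(iii) hold and $Q<P$ on $D$, there is a stationary ergodic random vorticity field that has the diagram $Q$ almost surely.*

We use the variables

$$E=D-\bar\rho,\qquad H(p)=L/2-Q(\bar\rho+p).$$

If some state with vorticity $\omega$ has a mean, subtracting that mean gives a bounded form $A$ with curl $\omega$ and mean zero. We always take such an $A$ in (3).

Consider a sequence of initial states $A+dF_n^0$ with $F_n^0(0)=0$. The increments of $F_n$ in space and time are uniformly bounded. Hence a subsequence of $n^{-1}F_n^{\lfloor nt\rfloor}(\lfloor nx\rfloor)$ converges locally uniformly to a Lipschitz function $\Phi(x,t)$, which we call a *scaling limit*. The rescaled fields $(U,V)$ and $q$ converge weakly to $\bar\rho+\nabla\Phi$ and $L/2-\Phi_t$. In particular, $\|\nabla\Phi\|\le L/2$ and $\Phi_t\le L/2$. For a fixed state of mean $p$, condition (5) says exactly that its only scaling limit is $p\cdot x+tH(p)$.

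### 3.2 Necessity of the conditions

**Lemma 1.** *Let $A$ be bounded, with mean zero and integer curl $\omega$. A state with vorticity $\omega$ and mean $p$ exists if and only if, for each $\eta>0$, there is $C_\eta\ge0$ such that*

$$(A+p)(\gamma)\le L|\gamma|/2+\eta(|x|+|y|)+C_\eta$$

*for all sites $x,y$ and all paths $\gamma$ from $x$ to $y$. The set of such $p$ is compact and convex.*

*Proof.* Such a state equals $A+p+d\varphi$ with $\varphi$ sublinear, which gives the inequality.

Conversely, $r(s)=\inf_\eta(\eta s+C_\eta)$ is nonnegative and concave, hence subadditive, and $r(s)=o(s)$. Put

$$\varphi(x)=\sup_\gamma\,[(A+p)(\gamma)-L|\gamma|/2-r(|y|)],$$

over paths of any length from $x$, with end point $y$. The empty path and the inequality give $|\varphi(x)|\le r(|x|)$. Prefixing one edge to a path gives $A+p+d\varphi\le L/2$ on every oriented edge. Rounding now yields the state.

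The set of $p$ is bounded. The inequality is affine in $p$, and a change of $p$ by $\eta$ changes its left side by at most $\eta(|x|+|y|)$. So the set is convex and closed. ∎

Suppose that $\omega$ has the diagram $Q$. With paths as in (4), define

$$G_p^t(x)=\max_\gamma\,(A+p)(\gamma).\tag{6}$$

This is convex and $t$-Lipschitz in $p$. By (4) and (5),

$$G_p^t(x)=tH(p)+o(|x|+t)\qquad(p\in E).\tag{7}$$

Hence $Q$ is concave and satisfies (ii), and $D$ is compact and convex by Lemma 1.

Suppose that $H(p)=L/2-2\kappa$ with $\kappa>0$. By (7), every $p'$ with $\|p'-p\|\le\kappa$ satisfies the inequality of Lemma 1. So $p$ is an interior point of $E$, which completes (i).

Taking weak limits in $q\le M$, $q(x)\le U(x-e_1)$, and the other three bounds in (2), we get $Q\le\min(M,P)$. If $\omega\ne0$, a path can go to a square with nonzero vorticity and circle it. It gains at least $1$ every four steps, so $H\ge1/4$. This proves (iii).

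If $\omega=0$, we take $A=0$. Rounding gives $D=[0,L]^2$, and $G_p^t=t\max(\mu,\|p\|)$. So this field has the diagram $\min(M,P)$.

### 3.3 Periodic lanes of vortices

We now construct the building block for the converse. An *$\ell$-square* is a closed square of the grid $\ell\mathbb Z^2$. If $\Sigma$ is a union of $\ell$-squares, a form or function is *carried by* $\Sigma$ if it vanishes on all other $\ell$-squares.

**Lemma 2.** *Let $h$ be convex on $\mathbb R^2$ and 1-Lipschitz for $\|\cdot\|$, with $h(p)\ge\|p\|$. Let $0<\varepsilon<1$ and $\ell\in\mathbb N$. There are a multiple $m$ of $\ell$, a union $\Sigma$ of $\ell$-squares and a form $b$, both $m\mathbb Z^2$-periodic, with the following properties.*

*The set $\Sigma$ has density at most $\varepsilon$ and avoids the sides of the $m$-squares. The form $b$ is carried by $\Sigma$, has integer curl, and satisfies $|b|\le h(0)+1$. For every $p$ with $\|p\|\le L$:*

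*(a) If $|df-p|\le\varepsilon$ on an $m$-square, there is $\varphi$ on that square, carried by $\Sigma$, with*

$$|b+d(f+\varphi)|\le\max(1/4,\ h(p)+2\varepsilon).$$

*(b) There is a nonempty path $\gamma$ along sides of $\ell$-squares, with displacement in $m\mathbb Z^2$, such that*

$$(b+p)(\gamma)\ge(h(p)-\varepsilon)|\gamma|.$$

*Finitely many paths suffice for all these $p$.*

*Proof.* Let $\eta$ be small compared with $\varepsilon$, in a way depending only on $L$ and $h(0)$.

*Step 1: straight lanes.* If $v$ is a subgradient of $h$ at $p_0$, then $|v|\le1$ and $0\le h(p_0)-v\cdot p_0\le h(0)$. Take $p_0$ in a finite net and perturb the subgradients. This gives finitely many numbers $g_r\in[0,h(0)]$ and rational vectors $v_r$, with nonzero coordinates and $|v_r|<1$, such that

$$\bigl|\max_r(g_r+v_r\cdot p)-h(p)\bigr|\le\eta\qquad(\|p\|\le L).\tag{8}$$

Let $\tau_r>0$ be minimal with $\tau_rv_r\in\mathbb Z^2$. Choose distinct closed lines $y_r+tv_r$, $0\le t\le\tau_r$, on $\mathbb R^2/\mathbb Z^2$. They meet one another and the sides of the unit square at finitely many points. Delete short open arcs around these points, at most a fraction $\eta$ of each line.

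What remains is a finite family of disjoint closed segments. Choose $\delta$ so that their closed $\delta$-neighbourhoods are disjoint, lie in the open unit square, and have total area less than $\varepsilon$.

*Step 2: changing a slope near a segment.* Let two affine functions $\lambda,\lambda'$ agree on a segment and have slopes of norm at most $\|p\|\le L$. Put $\delta'=\eta\delta/(2L+\eta)$. Within distance $\delta'$ of the segment,

$$|\lambda-\lambda'|\le2L\delta'=\eta(\delta-\delta').$$

So the function equal to $\lambda'$ there, and to $\lambda$ at distance at least $\delta$, is $(\|p\|+\eta)$-Lipschitz for $|\cdot|$. A real Lipschitz function on a subset of a metric space extends to the whole space with the same constant [14]. We use such an extension in between. The same operation works with any smaller $\delta$.

*Step 3: zigzag lanes.* Consider a segment from Step 1, with data $(g,v)$, and let $\sigma$ be the vector of signs of $v$. The line $\sigma\cdot u=|v|$ meets $\{|u|=1\}$ at two points $u^\pm$. They have nonzero coordinates, and $v$ lies strictly between them.

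Replace the segment by a zigzag with alternating velocities $u^\pm$ and with the same end points and duration. Take it so fine that it lies in the open $\delta'$-neighbourhood. Shorten its straight pieces at both ends, by a total fraction $\eta$, to get disjoint closed segments $J$. Let $\sigma_J$ be the sign vector of the velocity $u$ on $J$, so that $\sigma_J\cdot u=1$.

Start from the function $p\cdot x$. By Step 2, change its slope near each original segment to $(p\cdot v)\sigma/|v|$. This slope has norm at most $\|p\|$, and its product with each of $v,u^+,u^-$ is $p\cdot v$. So we can apply Step 2 again, in small disjoint neighbourhoods of the pieces $J$, to change the slope near $J$ to $(p\cdot v)\sigma_J$. The resulting function $\psi_p$ is $(\|p\|+\eta)$-Lipschitz. None of the neighbourhoods depends on $p$.

Choose a smooth function $0\le\chi_J\le1$, equal to $1$ on $J$ and supported in the interior of the innermost neighbourhood of $J$. Put $\alpha=\sum_Jg\chi_J\sigma_J$, where each $J$ has the number $g$ of its own line.

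*Step 4: passage to the lattice.* On $[0,m]^2$ put

$$a(x,x+e_k)=\alpha(x/m)\cdot e_k,\qquad\varphi_0(x)=m\psi_p(x/m)-p\cdot x.$$

Let $m$ be large. On an edge with $a\ne0$, the form $a+p+d\varphi_0$ has the value $\pm(g\chi_J+v\cdot p)$. The number in parentheses lies between $-\|p\|$ and $h(p)+\eta$ by (8). On other edges the absolute value of the form is at most $\|p\|+\eta$. Thus, for $f$ as in (a),

$$|a+d(f+\varphi_0)|\le h(p)+\eta+\varepsilon.$$

Moreover $|a|\le h(0)$ and $\operatorname{curl}a=O(1/m)$.

Take a large multiple $S$ of $\ell$, and then a large multiple $m$ of $S$. Lemma A of the Appendix replaces $a$ by a form $b$ with integer curl, and gives (a) with the bound $\max(1/4,\ h(p)+\varepsilon+2\eta)$. Let $\Sigma$ consist of the $S$-squares that meet the $\delta$-neighbourhoods dilated by $m$. For large $m$ it has density at most $\varepsilon$ and avoids the boundary of $[0,m]^2$. It carries $b$ and $\varphi$. We extend $a$, $b$ and $\Sigma$ periodically.

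*Step 5: the paths.* Given $p$, choose $r$ attaining the maximum in (8). The $r$-th closed line, with its zigzags inserted, has length between $(1-\eta)\tau_r$ and $\tau_r$. Its pieces $J$ have total length at least $(1-2\eta)\tau_r$.

Dilate this curve by $m$. Follow each straight part, within distance $O(S)$, by a monotone staircase along sides of $S$-squares. This gives a path $\gamma$ with displacement $m\tau_rv_r$. Each step $e$ that follows a piece $J$ has $\sigma_J\cdot e=1$, so $a=g_r-O(S/m)$ on it. On the other steps $|a|\le h(0)$. Lemma A gives $|b-a|\le1/(2S)$ along $\gamma$. Therefore

$$\frac{(b+p)(\gamma)}{|\gamma|}\ge g_r+v_r\cdot p-C\eta-\frac1{2S}-o(1)\qquad(m\to\infty),$$

where $C$ depends only on $L$ and $h(0)$. With (8), this proves (b). ∎

### 3.4 Sufficiency of the conditions

Assume (i)–(iii). We first extend $H$ to $\mathbb R^2$. If $Q\not\equiv0$, take the supremum of its supporting affine functions at interior points of $E$. By convexity and (i), this exceeds $L/2$ outside $E$. If $Q\equiv0$, take $L/2$ plus the $\|\cdot\|$-distance to $E$. In both cases, take also the maximum with $\|p\|$. The extension is convex and 1-Lipschitz, and

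$$H(p)\ge\max(\|p\|,\ \mu,\ 1/4),\qquad E=\{H\le L/2\}.$$

**Lemma 3.** *Let $A$ be bounded, with mean zero and integer curl. Suppose that:*

*(A) For each $p$ in a dense subset of $E$, there is a sublinear $\varphi$ with $|A+p+d\varphi|\le H(p)$.*

*(B) For each scaling limit $\Phi$ and each $p$ with $\|p\|\le L/2$, we have $\Phi_t\ge H(p)-\|\nabla\Phi-p\|$ almost everywhere.*

*Then $\operatorname{curl}A$ has the fundamental diagram $Q$.*

*Proof.* By (A) and Lemma 1, every point of $E$ is the mean of a state. By (B) for a countable dense set of $p$, we have $\Phi_t\ge H(\nabla\Phi)$ almost everywhere.

Take any state with this vorticity and with a mean $p$, so that $\Phi(x,0)=p\cdot x$. Let $v$ be a subgradient of $H$ at $p$. Then $\Phi_t-v\cdot\nabla\Phi\ge H(p)-v\cdot p$. Integration along lines gives $\Phi\ge p\cdot x+tH(p)$. Since $\Phi_t\le L/2$, it follows that $p\in E$.

Finally, (A) and $\mu\le H$ give $G_p^t(x)\le tH(p)+o(|x|+t)$ on a dense subset of $E$. This extends to $E$ because $G_p^t$ is $t$-Lipschitz. Hence $\Phi=p\cdot x+tH(p)$. ∎

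We shall check (B) by averaging. Let $\gamma$ have displacement $z\in m\mathbb Z^2$. Let $\gamma_x$ run over its translates by $m\mathbb Z^2$, labelled by their starting points. By (4),

$$F_n^{t+|\gamma|}(x)-F_n^t(x+z)\ge A(\gamma_x).$$

Let $\zeta\ge0$ be smooth, with compact support in $\{t>0\}$. Multiply by $m^2\zeta(x/n,t/n)/(|\gamma|n^3)$ and sum by parts in $x$ and $t$. We allow $m$ and $\gamma$ to depend on $n$, provided that $m,|\gamma|=o(n)$. Along a subsequence $z/|\gamma|\to v$ with $|v|\le1$, and the left side tends to $\iint\zeta\,(\Phi_t-v\cdot\nabla\Phi)$. Consequently

$$\iint\zeta\,\bigl(\Phi_t+\|\nabla\Phi-p\|\bigr)\ \ge\ \liminf_n\frac{m^2}{n^3}\sum_{x,t}\zeta\Bigl(\frac xn,\frac tn\Bigr)\frac{(A+p)(\gamma_x)}{|\gamma|}.\tag{9}$$

We now construct $A$. For $k\ge1$ put

$$s_k=2^{-k},\qquad\varepsilon_k=s_k/16,\qquad h_k(p)=\max\bigl(\|p\|,\ H(p)-(L+1)s_k\bigr).$$

Lemma 2, with $\ell=m_{k-1}$ and $m_0=1$, gives forms $b_k$ of periods $m_k$. Choose radii $0=R_0<R_1<\cdots$ with $m_{k+1}\mid R_k$, increasing so quickly that the following hold.

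1. $R_k/k$ exceeds $R_{k-1}$, $m_{k+1}$, and the lengths of the paths in (b) for $b_{k+1}$.
2. There is a function $s$ on the nonnegative integers with $s(R_{k-1})=s_k$ and

$$0\le s(r)-s(r+1)\le\frac{\varepsilon_k}{4L(r+m_k)}\qquad(R_{k-1}\le r<R_k).$$

The second requirement can be met because the harmonic series diverges.

Put $A=b_k$ on the ring $R_{k-1}\le\|x\|\le R_k$. Both forms vanish where two rings meet, so $A$ has integer curl. It is bounded. It has mean zero because $\varepsilon_k\to0$ and $m_k/R_{k-1}\to0$.

To prove (A), fix $p\in E$ and put $f(x)=(1-s(\|x\|))\,p\cdot x$. On an $m_k$-square of the $k$-th ring, let $s'\in[s_k/2,s_k]$ be one of the values of $s(\|x\|)$, and put $p'=(1-s')p$. Requirement 2 gives $|df-p'|\le\varepsilon_k$ on that square. Since $H\ge1/4$,

$$\|p'\|\le(1-s')H(p)\le H(p)-s_k/8,\qquad H(p')-(L+1)s_k\le H(p)-s_k.$$

Thus $h_k(p')+2\varepsilon_k\le H(p)$, and Lemma 2(a) gives $|A+d(f+\varphi)|\le H(p)$ on the square. The functions $\varphi$ vanish on the sides of the squares, so they join together. They are $O(m_k)$ because their increments are bounded. Hence $f+\varphi-p\cdot x$ is sublinear, and (A) holds.

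To prove (B), note that $R_{k+1}/R_k\to\infty$. Along a subsequence of $n$, the rescaled ring boundaries therefore accumulate only at the origin and on at most one square curve. Let $\zeta$ be supported over a small closed disc that avoids this null set. For large $n$, all paths in (9) lie in a single ring $k=k(n)\to\infty$, where we use the path of Lemma 2(b) for $b_k$. Requirement 1 gives $m_k,|\gamma|=o(n)$. Since $h_k(p)-\varepsilon_k\to H(p)$, the right side of (9) is at least $H(p)\iint\zeta$. This proves (B), and with it the classification.

### 3.5 Stationary vorticity fields

Assume in addition that $Q<P$ on $D$. Then $H\ge\|p\|+\kappa$ on $E$ for some $\kappa\in(0,1]$. Taking a maximum, we may assume this on $\mathbb R^2$. Put

$$K=H(0)+2,\qquad\delta_k=2^{-k}\kappa,\qquad\varepsilon_k=\delta_k/(4K+2).$$

We construct periodic forms $B_k$ with periods $m_k$ and means $\nu_k$, starting from $B_0=0$ and $m_0=1$. Apply Lemma 2 with $\varepsilon_k$, $\ell=m_{k-1}$ and

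$$h_k(p)=H(p+\nu_{k-1})-\delta_k,$$

and call the result $m_k,b_k,\Sigma_k$. Let $B_k=b_k$ on $\Sigma_k$ and $B_k=B_{k-1}$ elsewhere.

By induction, $B_{k-1}$ vanishes on the sides of the $m_{k-1}$-squares. So the two definitions agree on the boundary of $\Sigma_k$, and $B_k$ has integer curl. Also $|B_k|\le K$ and $\|\nu_k-\nu_{k-1}\|\le2K\varepsilon_k$. Hence $\|\nu_k\|\le\kappa/2$, which gives $h_{k+1}(p)\ge\|p\|$ and $h_{k+1}(0)+1\le K$ for the next step. With $\nu=\lim\nu_k$, we have $\|\nu-\nu_{k-1}\|\le4K\varepsilon_k$, and therefore

$$h_k(p-\nu)+2\varepsilon_k\le H(p),\qquad h_k(p-\nu)-\varepsilon_k\ge H(p)-2\delta_k.\tag{10}$$

For $p\in E$, apply Lemma 2(a) to $f=(p-\nu)\cdot x$, and splice the functions $\varphi$ in the same way as the forms, starting from $0$. By (10) and $\|p-\nu\|\le H(p)$, we get periodic functions $\varphi_k$ with

$$|B_k+p-\nu+d\varphi_k|\le H(p).$$

Choose $(z_k)$ by Haar measure in the projective limit of the groups $\mathbb Z^2/m_k\mathbb Z^2$, on which translations act ergodically. Translate all objects of stage $k$ by $z_k$. Since $\sum\varepsilon_k<\infty$, almost surely each site lies in only finitely many $\Sigma_k$. Thus $B_k$ and $\varphi_k$ are eventually constant at each place. Call their limits $B$ and $\varphi$, and put $A=B-\nu$.

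The forms $A$ and $d\varphi$ are bounded, stationary and ergodic. They have expectation zero by bounded convergence, so they have mean zero by the ergodic theorem. This proves (A) almost surely for a countable dense set of $p$.

For (B), fix $k$ and use in (9) the path of Lemma 2(b) for $b_k$ and $p-\nu$. It runs along sides of $m_{k-1}$-squares, where $B_k=b_k$. The forms $B$ and $B_k$ differ only inside $\bigcup_{j>k}\Sigma_j$. This is a union of $m_k$-squares, and by the ergodic theorem its density is almost surely at most $\sum_{j>k}\varepsilon_j=\varepsilon_k$. The translates of a fixed edge of the path visit each $m_k$-square once. By (10), the right side of (9) is therefore at least

$$\bigl(H(p)-2\delta_k-2K\varepsilon_k\bigr)\iint\zeta.$$

Letting $k\to\infty$ proves (B). This completes the proof of Theorem 1. ∎

## 4 Solutions on a field of vortices

### 4.1 Shock waves on periodic fields

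Let $A$ be periodic, with mean zero and integer curl. An irreducible max-plus matrix has a finite eigenvector, whose eigenvalue is the largest mean weight of a cycle [6]. Apply this to (3) on the period torus, with $A+p$ in place of $A$. We obtain a convex piecewise linear function $H_A(p)$ and periodic functions $\varphi_p$ such that $p\cdot x+H_A(p)t+\varphi_p(x)$ solves (3).

It follows that $G_p^t=tH_A(p)+O(1)$. By Lemma 1, the diagram is $L/2-H_A$ on the set $\{H_A\le L/2\}$, provided that this set is nonempty. For $p_1,\dots,p_N$ in this set and arbitrary constants $\Xi_r$, superposition gives the exact solution

$$F^t(x)=\max_{1\le r\le N}\bigl[p_r\cdot x+H_A(p_r)t+\varphi_{p_r}(x)+\Xi_r\bigr],$$

which satisfies $|A+dF^t|\le L/2$. With $f_0$ as in Section 2, the function $F^t+f_0-tL/2$ obeys a max-plus recursion with integer coefficients. Its integer part obeys the same recursion and so gives an exact integer solution of (2). This extends the $N$-shock solutions of [1] to periodic vorticity.

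Now let $Q\not\equiv0$ satisfy (i)–(iii), and apply Lemma 2 with $h=H$. For $\|p\|\le L$, the eigenvalue for $b+p$ lies between $H(p)-\varepsilon$ and $H(p)+2\varepsilon$. The mean of $b$ is $O(\varepsilon)$. Thus, when diagrams are extended by zero, $Q$ is a uniform limit of diagrams of periodic fields.

### 4.2 Large-scale solution

The diagram determines the large-scale evolution of all initial data. The proof is of the kind familiar for monotone schemes [9, 15].

**Theorem 2.** *Let $\omega$ have a fundamental diagram $Q\not\equiv0$. Suppose that the rescaled initial potentials of a sequence of states with vorticity $\omega$ converge to $\Phi_0$. Then the scaling limit is unique and is given by the Hopf–Lax formula*

$$\Phi(x,t)=\max_{v\in\mathbb R^2}\,[\Phi_0(x+tv)+t\,g(v)],\qquad g(v)=\min_{p\in E}\,(H(p)-p\cdot v).\tag{11}$$

*The density $\rho=\bar\rho+\nabla\Phi$ is a weak solution of $\rho_t+\nabla[Q(\rho)]=0$. Up to an additive constant, every Lipschitz $\Phi_0$ with $\nabla\Phi_0\in E$ almost everywhere occurs.*

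*Proof.* Let a scaling limit $\Phi$ be differentiable at $(x,t)$, $t>0$, with $\nabla\Phi=p$. Apply (4) between the times $nt$ and $n(t+\tau)$. Omitting integer parts, and letting first $n\to\infty$ and then $\tau\to0$, we have

$$\Phi(x,t+\tau)-\Phi(x,t)=n^{-1}G_p^{n\tau}(nx)+o_n(1)+o(\tau).$$

If $p\in E$, then (7) gives $\Phi_t=H(p)$.

If $p\notin E$, choose $p_0\in E$ with $H(p_0)<L/2$. Some point $p_1=(1-\theta)p_0+\theta p$ with $0<\theta<1$ lies on $\partial E$, so $H(p_1)=L/2$. By convexity, $\theta G_p\ge G_{p_1}-(1-\theta)G_{p_0}$. This gives $\Phi_t>L/2$, which is impossible. Hence $\nabla\Phi\in E$ and $\Phi_t=H(\nabla\Phi)$ almost everywhere, and the equation for $\rho$ follows.

For each $v$ we now have $\Phi_t-v\cdot\nabla\Phi\ge g(v)$. Integration along lines gives "$\ge$" in (11). For the converse, take maximizing paths in (4), with mean velocities converging to some $v$. By (7),

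$$\Phi(x,t)\le\Phi_0(x+tv)+t\,(H(p)-p\cdot v)$$

for every $p\in E$. This proves (11).

Finally, given $\Phi_0$ and $R>0$, put

$$f_n(x)=\sup_\gamma\,[A(\gamma)-L|\gamma|/2+n\Phi_0(y/n)],$$

over paths from $x$ to sites $y$ with $|y|\le Rn$. We have $\Phi_0(y)-\Phi_0(x)\le\max_{p\in E}p\cdot(y-x)$. So Lemma 1, applied to finite nets of $E$, shows that $f_n$ is finite and that $f_n(x)=n\Phi_0(x/n)+o(n)$ for $|x|\le Rn$. As in that lemma, $|A+df_n|\le L/2$. Rounding, and letting $R\to\infty$ slowly, gives the required states. ∎

### 4.3 Isotropic Burgers equation and circular shock wave

Let $|\cdot|_2$ be the Euclidean norm, and take

$$Q(\bar\rho+p)=\tfrac19-|p|_2^2\qquad\text{on }|p|_2\le\tfrac13.$$

Here $|\nabla Q|\le2\sqrt2/3<1$ and $Q\le1/9<1/6\le P$. So Theorem 1 gives a stationary ergodic field with this diagram for all $L,M\ge1$. This includes the binary case $L=1$.

For $|v|_2\le2/3$ we have $g(v)=L/2-1/9-|v|_2^2/4$. Beyond that radius, $g$ decreases radially with slope $1/3$. Since $\Phi_0$ is $\frac13$-Lipschitz for $|\cdot|_2$, larger velocities do not increase the maximum in (11). Therefore

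$$\Phi(x,t)=\Bigl(\frac L2-\frac19\Bigr)t+\max_y\left[\Phi_0(y)-\frac{|x-y|_2^2}{4t}\right].$$

This is Hopf's formula [16], in two dimensions, for the vanishing viscosity solution $\mathbf u=\nabla\Phi$ of

$$\mathbf u_t=2(\mathbf u\cdot\nabla)\mathbf u.$$

Thus, on this field, $(U-L/2,\ V-L/2)$ converges weakly to the solution of the inviscid two-dimensional Burgers equation. The convergence holds for all times, including after shocks form. Every initial gradient field with $|\mathbf u|_2\le1/3$ can be realized.

As an example, let $\Phi_0=\max(0,\ 1-|x|_2/3)$. For $t\ge9$ the maximum above equals $\max(0,\ 1-|x|_2^2/(4t))$. Hence $\mathbf u=-x/(2t)$ inside a circular shock of radius $2\sqrt t$, and $\mathbf u=0$ outside it. By contrast, the expanding waves found in [1] have polygonal fronts.

## 5 Concluding discussions

We have determined all fundamental diagrams of 2DBCA and the large-scale solutions that belong to them. The conserved vorticity, which is part of the initial state, selects the macroscopic equation. The irrotational theory of [1] corresponds to one member of an infinite-dimensional family, and another member is the inviscid Burgers equation itself.

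Some extra condition is needed in the stationary part of Theorem 1. Put $X^t(x)=U^t(x)-q^t(x+e_1)$ and $Y^t(x)=V^t(x)-q^t(x+e_2)$, which are nonnegative. On the square with lower left corner $x$, (2) gives

$$\omega=X^t(x)-Y^t(x)+Y^{t+1}(x+e_1)-X^{t+1}(x+e_2).$$

So the mean of $|\omega|$ is at most $2(\rho_1+\rho_2-2Q(\rho))$. If $Q(\rho)=\rho_1=\rho_2$ at some point, a stationary field must therefore vanish. We have not decided exactly which diagrams touching $P$ come from stationary fields, nor which diagrams are attained exactly by periodic fields.

## Appendix

Here we replace a weak real vorticity by integer vortices, as required in Step 4 of Lemma 2.

**Lemma A.** *Given $K,\eta>0$, the following holds for all large $S$. Let $a$ be a form on a union of $S$-squares, with $|\operatorname{curl}a|\le1/(2S^2)$. There is a form $b$ with integer curl such that $|b-a|\le1$ everywhere, $|b-a|\le1/(2S)$ on the sides of the squares, and $b=0$ on each square where $a=0$.*

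*Moreover, if $|a+df|\le\lambda\le K$ on one of the squares, there is a function $\varphi$ on it with*

$$|b+d(f+\varphi)|\le\max(1/4,\ \lambda+\eta).$$

*This function vanishes on the sides of the square, and vanishes identically if $a=0$ on the square.*

*Proof.* On each side of a square, add the same constant to $a$ on all $S$ edges, so that their sum becomes a nearest integer. This defines $b$ on the sides, with $|b-a|\le1/(2S)$. The circulation $k$ of $b$ around a square is an integer with $|k|\le\frac12+4\cdot\frac12$. Thus $|k|\le2$.

Take the square to be $[0,S]^2$. Choose $|k|$ centres $z$ of unit squares, at most one nearest to each of $(S/3,S/3)$ and $(2S/3,2S/3)$. Let $\vartheta_z(x,y)$ be the signed angle under which the edge is seen from $z$, divided by $2\pi$. The curl of $\vartheta_z$ is $1$ at $z$ and $0$ elsewhere. At distance $r$ from $z$ it is $O(1/r)$. Every lattice line is at distance at least $1/2$ from $z$, so an edge subtends at most a right angle. Hence

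$$|\vartheta_z|\le1/4.$$

Put $\Theta=\operatorname{sgn}(k)\sum_z\vartheta_z$. We seek $b=a+\Theta+\xi$ with $\operatorname{curl}\xi=-\operatorname{curl}a$. The prescribed boundary values of $\xi$ are $O(1/S)$, and their circulation is $-\sum\operatorname{curl}a$.

Summing $-\operatorname{curl}a$ along rows gives a form on the vertical edges with the required curl and of size at most $1/(2S)$. After subtracting it, the boundary values have zero circulation. So they are the increments of a function on the boundary. Distance along the boundary is at most twice the $\ell^1$ distance, so this function is $O(1/S)$-Lipschitz. Extending it by [14], we obtain $\xi=O(1/S)$. If $a=0$ on the square, we take $\xi=0$. Now $\operatorname{curl}b=\operatorname{curl}\Theta$ is an integer, and $|b-a|\le1/4+O(1/S)\le1$.

Next suppose that $|a+df|\le\lambda$, and put $\lambda_1=\lambda+\eta/3$. For each $z$, let $x_0$ be a corner of its unit square, and consider the box $\|x-x_0\|\le S/8$. These boxes are disjoint and lie inside the square. Outside them $|b+df|\le\lambda+O(1/S)\le\lambda_1$, and we put $\varphi=0$ there.

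Inside a box, $b+df-\operatorname{sgn}(k)\vartheta_z$ has zero curl. It therefore equals $d\psi$, with $\psi(x_0)=0$ and $|d\psi|\le\lambda_1$ for large $S$. Choose $R$, depending only on $\eta$, so that $|\vartheta_z|\le\eta/3$ on every edge with an end point farther than $R$ from $x_0$. Define

$$w(x)=(\lambda_1+\eta/3)\max(0,\ |x-x_0|-R),\qquad\psi'=\max(-w,\ \min(\psi,w)).$$

Then $|d\psi'|\le\lambda_1+\eta/3$, and $\psi'=0$ for $|x-x_0|\le R$. Since $|\psi(x)|\le\lambda_1|x-x_0|$, we also have $\psi'=\psi$ for $|x-x_0|\ge R(1+3\lambda_1/\eta)$. So for large $S$, the function $\varphi=\psi'-\psi$ vanishes near the boundary of the box.

In the box,

$$b+d(f+\varphi)=\operatorname{sgn}(k)\vartheta_z+d\psi'.$$

On edges with both ends within distance $R$ of $x_0$, its absolute value is at most $1/4$. On the other edges it is at most $\lambda_1+2\eta/3=\lambda+\eta$. ∎
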